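\documentclass[12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On interval edge-colorings of $(4,8)$-biregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper edge-coloring by integers is an \emph{interval coloring} if the colors at every vertex are consecutive. A bipartite graph is \emph{$(a,b)$-biregular} if the vertices of one part have degree $a$ and those of the other part have degree $b$. A conjecture going back to Hansen (1992) states that every biregular graph has an interval coloring. It was verified for $a=2$ in the 1990s. In 2015, Casselgren and Toft verified it for $(a,b)=(3,6)$, and for $(a,b)=(4,8)$ they obtained a weaker, cyclic version. We settle the case $(4,8)$: every $(4,8)$-biregular graph has an interval coloring with at most $10$ colors. This bound is sharp, and it is $NP$-complete to decide whether $9$ colors suffice.
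\end{abstract}

\section{Introduction}

Our terminology follows \cite{West}. All graphs are finite and undirected. They may have multiple edges but no loops, and a graph without multiple edges is called \emph{simple}. We write $V(G)$ and $E(G)$ for the vertex set and the edge set of a graph $G$, and $[p,q]$ for the set of integers $i$ with $p\leq i\leq q$. A bipartite graph with bipartition $(X,Y)$ is \emph{$(a,b)$-biregular} if every vertex of $X$ has degree $a$ and every vertex of $Y$ has degree $b$. The letters $X$ and $Y$ will always have this meaning.

For an edge-coloring $\alpha$ of $G$ and $v\in V(G)$, let $S(v,\alpha)$ be the set of colors on the edges at $v$. We call $\alpha$ an \emph{interval coloring} if it is proper and every $S(v,\alpha)$ consists of consecutive integers. If, in addition, the set of colors used is $[1,t]$, then $\alpha$ is an \emph{interval $t$-coloring}. The least such $t$, when it exists, is denoted by $w(G)$. The colors used on a connected component form an interval, and each component may be shifted separately. Hence $w(G)\leq t$ if and only if $G$ has an interval coloring with colors from $[1,t]$.

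Asratian and Kamalian \cite{AsrKam,AsrKamJCTB} introduced interval colorings in 1987 as a model for timetables without idle periods. Regular bipartite graphs have such colorings by K\H{o}nig's theorem, and Kamalian \cite{Kamalian} showed that $w(K_{a,b})=a+b-\gcd(a,b)$. On the other hand, Sevastjanov \cite{Seva} proved that recognizing the bipartite graphs with an interval coloring is $NP$-complete. Petrosyan and Khachatrian \cite{PetKha} constructed simple bipartite graphs without one for every maximum degree $\Delta\geq 11$.

A central conjecture of the subject says that every biregular graph has an interval coloring. It originates in the thesis of Hansen \cite{Hansen}; see also \cite{JensenToft,SSTF}. Hansen proved it for $(2,b)$-biregular graphs with $b$ even, and the case of odd $b$ was settled in \cite{HLT,KamMir}. In 2015, Casselgren and Toft \cite{CasToft} proved that $w(G)\leq 7$ for every $(3,6)$-biregular graph $G$. Earlier, Asratian and Casselgren \cite{AsrCas} had shown that deciding whether such a graph has an interval $6$-coloring is $NP$-complete. Sufficient conditions for interval colorability were found for the pairs $(3,4)$ \cite{ACVW,Pyatkin,YangLi}, $(3,5)$ \cite{CPT} and $(3,9)$ \cite{CasToft}. The recent paper \cite{CasPet} lists $(2,b)$ and $(3,6)$ as the solved cases of the conjecture for non-regular graphs.

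The closest earlier result on $(4,8)$-biregular graphs is also due to Casselgren and Toft \cite{CasToft}. They showed that these graphs have a \emph{cyclic} interval $8$-coloring, that is, a proper $8$-edge-coloring in which the colors at every vertex are consecutive modulo $8$. Any interval coloring of a $(4,8)$-biregular graph becomes such a coloring when reduced modulo $8$, but a cyclic coloring need not arise in this way.

In this paper we prove the conjecture for $(4,8)$-biregular graphs by showing that $w(G)\leq 10$ for each of them. To our knowledge, this is the first pair with $4\leq a<b$ for which the conjecture is established; we do not settle it for general pairs. We also construct a simple $(4,8)$-biregular graph with $w(G)=10$, and we prove that deciding whether $w(G)\leq 9$ is $NP$-complete.

\section{Main Results}

We begin with two standard facts and one new lemma. By a \emph{pairing} of a finite set we mean a partition of it into two-element subsets.

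\begin{lemma}[K\H{o}nig; see \cite{West}]\label{Konig}
The edge set of a $k$-regular bipartite graph can be partitioned into $k$ perfect matchings.
\end{lemma}

\begin{lemma}\label{Pairings}
For any two pairings of a finite set $Z$, there is a partition $Z=Z'\cup Z''$ such that every pair of either pairing has one element in $Z'$ and one in $Z''$.
\end{lemma}
\begin{proof}
Regard the pairs as the edges of a graph on $Z$. Each component is a cycle, possibly of length $2$, whose edges alternate between the two pairings. So this graph is bipartite.
\end{proof}

The next lemma is the main step. Its point is that the partition of $X$ may be prescribed arbitrarily, with no balance condition at the vertices of $Y$.

\begin{lemma}\label{Main}
Let $H$ be a $(2,4)$-biregular graph and let $X=L\cup R$ be any partition of $X$. Then $H$ has an interval coloring $\beta$ such that
\begin{description}
\item[(a)] $S(x,\beta)\in\{[1,2],[2,3],[3,4]\}$ for every $x\in L$;
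\item[(b)] $S(x,\beta)\in\{[3,4],[4,5],[5,6]\}$ for every $x\in R$;
\item[(c)] $S(y,\beta)\in\{[1,4],[2,5],[3,6]\}$ for every $y\in Y$.
\end{description}
\end{lemma}
\begin{proof}
Say that an edge has \emph{type} $L$ or $R$ according to the set that contains its end in $X$. We define two pairings of $E(H)$. The first pairs the two edges at each $x\in X$. For the second, at each $y\in Y$ we pair two edges of the same type, which exist since $y$ has degree $4$, and we pair the remaining two edges with each other. Lemma \ref{Pairings} gives a partition $E(H)=E_1\cup E_2$ with the following properties:
\begin{description}
\item[(1)] for $i=1,2$, every $x\in X$ is incident with exactly one edge of $E_i$, and every $y\in Y$ with exactly two;
\item[(2)] every $y\in Y$ is incident with an edge of $E_1$ and an edge of $E_2$ of the same type.
\end{description}

For $i=1,2$ and $y\in Y$, let $N_i(y)$ be the set of vertices joined to $y$ by edges of $E_i$. By (1), the sets $N_1(y)$, $y\in Y$, form a pairing of $X$, and so do the sets $N_2(y)$, $y\in Y$. Applying Lemma \ref{Pairings} again, we obtain a set $X'\subseteq X$ that contains exactly one vertex of every $N_i(y)$.

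Call $N_i(y)$ \emph{mixed} if it meets both $L$ and $R$. For each $y\in Y$ and $i=1,2$, we \emph{mark} exactly one of the two edges of $E_i$ at $y$:
\begin{itemize}
\item if $N_i(y)$ is not mixed, we mark the edge with an end in $X'$;
\item if $i=1$ and $N_1(y)$ is mixed, we mark the edge of type $L$;
\item if $i=2$ and $N_2(y)$ is mixed, we mark the edge of type $R$.
\end{itemize}
Define $\beta$ by the following table.
\begin{center}
\begin{tabular}{c|ccc}
 & unmarked, type $L$ & marked & unmarked, type $R$\\ \hline
$E_1$ & $1$ & $3$ & $5$\\
$E_2$ & $2$ & $4$ & $6$
\end{tabular}
\end{center}

Let $x\in X$, and let $e_1=xy_1\in E_1$ and $e_2=xy_2\in E_2$ be its two edges.

Suppose that $x\in L$. Then $\beta(e_1)\in\{1,3\}$ and $\beta(e_2)\in\{2,4\}$, so (a) can fail only if $e_2$ is marked and $e_1$ is not. If $e_2$ is marked, then $N_2(y_2)$ is not mixed, because $e_2$ has type $L$. Therefore $x\in X'$. Since $x\in L\cap X'$, the edge $e_1$ is marked whether or not $N_1(y_1)$ is mixed. This proves (a).

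Suppose that $x\in R$. Then $\beta(e_1)\in\{3,5\}$ and $\beta(e_2)\in\{4,6\}$, so (b) can fail only if $e_1$ is marked and $e_2$ is not. If $e_1$ is marked, then $N_1(y_1)$ is not mixed, because $e_1$ has type $R$. Therefore $x\in R\cap X'$, and $e_2$ is marked whether or not $N_2(y_2)$ is mixed. This proves (b).

Finally, let $y\in Y$. Its marked edges have colors $3$ and $4$. Its unmarked edge in $E_1$ has color $1$ or $5$, and its unmarked edge in $E_2$ has color $2$ or $6$. Thus (c) can fail only if both $1$ and $6$ appear at $y$. If $1$ appears, then an edge of $E_1$ of type $L$ is unmarked at $y$, so $N_1(y)$ is not mixed and $N_1(y)\subseteq L$. In the same way, if $6$ appears, then $N_2(y)\subseteq R$. These two inclusions together contradict (2), which proves (c).

By (a)--(c), every vertex sees as many colors as its degree, so $\beta$ is proper.
\end{proof}

Let $G$ be an $(a,2a)$-biregular graph. A \emph{$k$-split} of $G$ is a triple $(L,R,F)$, where $X=L\cup R$ is a partition and $F\subseteq E(G)$, such that every $x\in X$ is incident with exactly $k$ edges of $F$, and every $y\in Y$ is joined to $L$ by exactly $k$ edges of $F$ and to $R$ by exactly $k$ edges of $F$. We denote by $F_L$ and $F_R$ the sets of edges of $F$ that meet $L$ and $R$. They form $k$-regular bipartite graphs on $L\cup Y$ and $R\cup Y$, respectively.

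Our colorings assign a fixed block of colors to each of $F_L$ and $F_R$ and place the other edges below, between and above these blocks. This follows the scheme of Casselgren and Toft \cite{CasToft} for $(3,6)$-biregular graphs, where one edge at each vertex of $X$ remains to be placed. Lemma \ref{Main} allows us to place two.

\begin{lemma}\label{Split}
If $a\geq 3$ and an $(a,2a)$-biregular graph $G$ has an $(a-2)$-split, then $G$ has an interval coloring and $w(G)\leq 2a+2$.
\end{lemma}
\begin{proof}
Let $(L,R,F)$ be an $(a-2)$-split. The graph $H=G-F$ is $(2,4)$-biregular. Let $\beta$ be the coloring of $H$ given by Lemma \ref{Main} for the partition $X=L\cup R$.

We define an edge-coloring $\alpha$ of $G$. Using Lemma \ref{Konig}, color $F_L$ properly with the colors of $[3,a]$ and $F_R$ properly with the colors of $[a+3,2a]$. On $H$, replace the colors $1,2,3,4,5,6$ of $\beta$ by
$$1,\quad 2,\quad a+1,\quad a+2,\quad 2a+1,\quad 2a+2,$$
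respectively. The three edge sets receive disjoint sets of colors, so $\alpha$ is proper. By (a)--(c) of Lemma \ref{Main},
\begin{itemize}
\item for $x\in L$, the set $S(x,\alpha)$ is the union of $[3,a]$ with one of $\{1,2\}$, $\{2,a+1\}$, $\{a+1,a+2\}$;
\item for $x\in R$, the set $S(x,\alpha)$ is the union of $[a+3,2a]$ with one of $\{a+1,a+2\}$, $\{a+2,2a+1\}$, $\{2a+1,2a+2\}$;
\item for $y\in Y$, the set $S(y,\alpha)$ is the union of $[3,2a]$ with one of $\{1,2\}$, $\{2,2a+1\}$, $\{2a+1,2a+2\}$.
\end{itemize}
All these unions are intervals.
\end{proof}

We can now prove the main theorem. The $2$-split in its proof amounts to the colorings of $(2,4)$-biregular graphs found in \cite{Hansen}; we include the short argument.

\begin{theorem}\label{Ten}
Every $(4,8)$-biregular graph $G$ has an interval coloring, and
$$w(G)\leq 10.$$
Such a coloring can be found in polynomial time.
\end{theorem}
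\begin{proof}
Replace every $y\in Y$ by two vertices, each of which receives four of the edges at $y$. The new graph is bipartite and $4$-regular, so by Lemma \ref{Konig} it has two disjoint perfect matchings $M_1$ and $M_2$. In $G$, each $M_i$ has one edge at every $x\in X$ and two edges at every $y\in Y$. Thus $M_i$ defines a pairing of $X$, in which two vertices are paired if $M_i$ joins them to the same vertex of $Y$.

By Lemma \ref{Pairings}, there is a partition $X=L\cup R$ that separates every pair of both pairings. Then each $M_i$ joins every $y\in Y$ once to $L$ and once to $R$. Hence $(L,R,M_1\cup M_2)$ is a $2$-split of $G$, and Lemma \ref{Split} with $a=4$ gives $w(G)\leq 10$. The construction only requires finding perfect matchings in bipartite graphs and $2$-coloring even cycles, so it runs in polynomial time.
\end{proof}

To show that the bound is sharp, we first describe the graphs for which nine colors are enough.

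\begin{lemma}\label{Nine}
A $(4,8)$-biregular graph $G$ satisfies $w(G)\leq 9$ if and only if it has a $3$-split.
\end{lemma}
\begin{proof}
Let $\alpha$ be an interval coloring of $G$ with colors from $[1,9]$. Every $y\in Y$ sees all colors of $[2,8]$, so each of these colors is used on exactly $|Y|$ edges. For $1\leq i\leq 6$, let $X_i$ be the set of $x\in X$ with $S(x,\alpha)=[i,i+3]$. Counting the edges of colors $2$ and $4$ at their ends in $X$, we get
$$|X_1|+|X_2|=|Y|=|X_1|+|X_2|+|X_3|+|X_4|.$$
Hence $X_3=X_4=\emptyset$. Put $L=X_1\cup X_2$ and $R=X_5\cup X_6$. A vertex of $L$ sees all of $2,3,4$ and none of $6,7,8$, while the opposite holds for a vertex of $R$. So, if $F$ is the set of edges with these six colors, then $(L,R,F)$ is a $3$-split.

Conversely, let $(L,R,F)$ be a $3$-split. By Lemma \ref{Konig}, we can color $F_L$ properly with $2,3,4$ and $F_R$ properly with $6,7,8$. One edge at every $x\in X$ and two edges at every $y\in Y$ remain. At each $y$, color one remaining edge with $5$. Color the other with $1$ if it meets $L$ and with $9$ if it meets $R$. Now the vertices of $L$ see $[1,4]$ or $[2,5]$, those of $R$ see $[5,8]$ or $[6,9]$, and those of $Y$ see $[1,8]$ or $[2,9]$.
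\end{proof}

We next define a simple bipartite graph $Q$. Take four disjoint sets $P_1,P_2,P_3,P_4$ of two vertices each, and let $P$ be their union. For all $1\leq i<j\leq 4$, add a new copy of $K_{7,4}$ with parts $U_{ij}$ and $T_{ij}$, where $|U_{ij}|=7$ and $|T_{ij}|=4$. Join $T_{ij}$ to $P_i\cup P_j$ by a matching $M_{ij}$ of size $4$. In $Q$, the vertices of $U_{ij}$ have degree $4$, those of $T_{ij}$ have degree $8$, and those of $P$ have degree $3$.

\begin{lemma}\label{Gadget}
Let $G$ be a $(4,8)$-biregular graph that contains $Q$ as a subgraph. If $(L,R,F)$ is a $3$-split of $G$, then $P\subseteq L$ or $P\subseteq R$.
\end{lemma}
\begin{proof}
The degrees force $T_{ij}\subseteq Y$ and $P\cup U_{ij}\subseteq X$, and all edges of $G$ at $U_{ij}\cup T_{ij}$ belong to $Q$. Fix $i<j$. The set $T_{ij}$ is incident with $12$ edges of $F_L$ and $12$ edges of $F_R$. Each of the seven vertices of $U_{ij}$ accounts for three of these edges, all in $F_L$ or all in $F_R$. Therefore $|M_{ij}\cap F|=24-21=3$, and $|M_{ij}\cap F_L|$ is divisible by $3$. Consequently,
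\begin{equation}\label{three}
M_{ij}\cap F \text{ consists of three edges, all in } F_L \text{ or all in } F_R.
\end{equation}

Let $\ell_i=|P_i\cap L|$. By \eqref{three}, we have $\ell_i+\ell_j\neq 2$ whenever $i\neq j$. So at most one $\ell_i$ equals $1$, and the values $0$ and $2$ do not both occur. It follows that at least seven vertices of $P$ lie in the same class, say $L$.

Suppose that the eighth vertex $v$ lies in $R$. By \eqref{three}, none of the three edges of $Q$ at $v$ belongs to $F$. Then $v$ is incident with at most one edge of $F$, a contradiction.
\end{proof}

\begin{theorem}\label{Sharp}
There is a simple $(4,8)$-biregular graph $G$ on $75$ vertices with
$$w(G)=10.$$
\end{theorem}
\begin{proof}
Let $G$ be obtained from $Q$ by adding a vertex $z$ adjacent to all eight vertices of $P$. This graph is simple and $(4,8)$-biregular, and it has $8+6\cdot 11+1=75$ vertices. In a $3$-split $(L,R,F)$, the vertex $z$ would have neighbors in both $L$ and $R$, contrary to Lemma \ref{Gadget}. Hence $w(G)>9$ by Lemma \ref{Nine}, and $w(G)=10$ by Theorem \ref{Ten}.
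\end{proof}

Our last result uses a theorem of Kratochv\'{\i}l \cite{Kratochvil}, by which the following problem is $NP$-complete. The input is a hypergraph in which every hyperedge has exactly four vertices and every vertex lies in exactly four hyperedges. The question is whether it has a \emph{balanced coloring}, that is, a red-blue coloring of the vertices in which every hyperedge has two vertices of each color.

\begin{theorem}\label{Hard}
It is $NP$-complete to decide whether a simple $(4,8)$-biregular graph $G$ satisfies $w(G)\leq 9$.
\end{theorem}
\begin{proof}
The problem is clearly in $NP$. Let $\mathcal{H}$ be a hypergraph as above. For every vertex $v$ of $\mathcal{H}$, take a copy $Q^v$ of $Q$, and assign its four sets $P^v_1,\ldots,P^v_4$ bijectively to the four hyperedges containing $v$. For every hyperedge $C$, add a vertex $z_C$ adjacent to the eight vertices of the four sets assigned to $C$. The resulting graph $G$ is simple and $(4,8)$-biregular, and it can be built in polynomial time. By Lemma \ref{Nine}, it suffices to show that $G$ has a $3$-split if and only if $\mathcal{H}$ has a balanced coloring.

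Let $(L,R,F)$ be a $3$-split of $G$. By Lemma \ref{Gadget}, every set $P^v$ lies in $L$ or in $R$. Color $v$ red in the first case and blue in the second. The number of neighbors of $z_C$ in $L$ lies between $3$ and $5$, and it is twice the number of red vertices of $C$. So this coloring is balanced.

Conversely, take a balanced coloring of $\mathcal{H}$. Put $P^v$ into $L$ if $v$ is red and into $R$ if $v$ is blue. We assign the remaining vertices of $X$ and delete edges in three steps. The edges that survive will form $F$.

\begin{description}
\item[Step 1.] Form a graph on the vertices of $\mathcal{H}$ in which every hyperedge $C$ contributes two edges, one joining its red vertices and one joining its blue vertices. This graph is $4$-regular. Orient each component along an Euler tour, so that every vertex has in-degree $2$. For each edge contributed by $C$, with head $v$, delete one of the two edges of $G$ between $z_C$ and $P^v$. Now every $z_C$ has three edges to $L$ and three edges to $R$.

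\item[Step 2.] Fix $v$ and omit the superscript. In Step 1, exactly two vertices of $P$ lost an edge, and they lie in different sets $P_i$, say in $P_1$ and $P_2$. Delete the edge of $M_{12}$ at the other vertex of $P_1$ and the edge of $M_{23}$ at the other vertex of $P_2$. Delete the edge of $M_{13}$ at one vertex of $P_3$ and the edge of $M_{34}$ at the other. Delete the edge of $M_{14}$ at one vertex of $P_4$ and the edge of $M_{24}$ at the other. Now every vertex of $P$ has lost exactly one edge, and so has every $M_{ij}$.

\item[Step 3.] Keep $v$ fixed and assume, by symmetry, that $P\subseteq L$. For $i<j$, write $T_{ij}=\{t_0,t_1,t_2,t_3\}$, where $t_0$ is the vertex whose edge in $M_{ij}$ was deleted. Put three vertices $u_1,u_2,u_3$ of $U_{ij}$ into $L$ and the other four, $u'_0,u'_1,u'_2,u'_3$, into $R$. Delete the edges $u_st_s$ for $1\leq s\leq 3$ and $u'_st_s$ for $0\leq s\leq 3$. Every vertex of $U_{ij}$ keeps three edges, and every $t_s$ keeps three edges to $R$. The vertex $t_0$ keeps its edges to $u_1,u_2,u_3$. Each of $t_1,t_2,t_3$ keeps two edges to $\{u_1,u_2,u_3\}$ and its edge to $P$. So every $t_s$ also keeps three edges to $L$.
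\end{description}

After Steps 2 and 3 have been carried out for every $v$, the triple $(L,R,F)$ is a $3$-split of $G$.
\end{proof}

\end{document}
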